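\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\usepackage{cite,times}
\usepackage[margin=1in,a4paper,includeheadfoot]{geometry}
\usepackage[small]{titlesec}

\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\wc}{\mathsf{c}}
\titlelabel{\thetitle.\ \;}

\begin{document}

\begin{center}
\Large\textbf{A short proof of the refined $3$-enumeration\\
of alternating sign matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The formula of Colomo and Pronko for the refined $3$-enumeration
$A(n,r;3)$ of alternating sign matrices is proved by elementary means,
starting from the definition. The three terms of Stroganov's functional
equation are identified with the three residues of one rational function,
and uniqueness of the solution follows by counting degrees. The proof uses
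no determinant formula, orthogonal polynomials or hypergeometric identities.
\end{abstract}

\section{Introduction}

A square matrix with entries $0$, $1$ and $-1$ is called an alternating
sign matrix (ASM) if the nonzero entries of every row and every column read
$1,-1,\dots,-1,1$. Equivalently, all partial sums along rows and columns
are $0$ or $1$, and all complete sums are $1$. Mills, Robbins and Rumsey
\cite{MRR-83} conjectured product formulae for the number of $n\times n$
ASMs, and for its refinement by the position of the only $1$ in the first
row. The former was established by Zeilberger \cite{Z-96a} and Kuperberg
\cite{Ku-96}, the latter by Zeilberger \cite{Z-96b}.

In the $3$-enumeration, an ASM with $k$ entries equal to $-1$ has weight
$3^k$. For the total weight $A(n;3)$ of the $n\times n$ ASMs, Kuperberg
\cite{Ku-96} proved that
\begin{equation}\label{An3}
\begin{split}
A(2m+1;3)&=3^{m(m+1)}\prod_{k=1}^{m}
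\left[\frac{(3k-1)!}{(m+k)!}\right]^2,
\\
A(2m+2;3)&=3^m\frac{(3m+2)!\,m!}{[(2m+1)!]^2}\;A(2m+1;3).
\end{split}
\end{equation}
Let $A(n,r;3)$ be the contribution to $A(n;3)$ of the matrices whose first
row has its $1$ in column $r$. Our purpose is to give a short proof of the
following result of Colomo and Pronko \cite{CP-04}.

\begin{theorem}[Colomo and Pronko]
For every $m\ge0$,
\begin{equation}\label{theor1}
\begin{split}
A(2m+2,r;3)&=\frac{b(m,r-1)+b(m,r-2)}{2}\;A(2m+2;3),
\\
A(2m+3,r;3)&=\frac{2\,b(m,r-1)+5\,b(m,r-2)+2\,b(m,r-3)}{9}\;A(2m+3;3),
\end{split}
\end{equation}
where
\begin{multline}\label{theor2}
b(m,\alpha)=\frac{(2m+1)!\,m!}{3^m\,(3m+2)!}
\sum_{\ell=\max(0,\alpha-m)}^{\lfloor\alpha/2\rfloor}
(2m+2-\alpha+2\ell)\binom{3m+3}{\alpha-2\ell}
\\ \times
\binom{2m+\ell-\alpha+1}{m+1}\binom{m+\ell+1}{m+1}2^{\alpha-2\ell}
\end{multline}
for $0\le\alpha\le2m$, and $b(m,\alpha)=0$ otherwise. Moreover,
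$b(m,\alpha)=b(m,2m-\alpha)$.
\end{theorem}

We know of two earlier proofs, both resting on Izergin's determinant
\cite{I-87} for the six-vertex model. The first begins with the work of
Stroganov \cite{S-02,S-03}, who deduced from this determinant a three-term
functional equation for the generating function. He solved it through
linear systems for the Fourier coefficients, one for each parity of $n$,
with the help of a binomial identity proved by Xin and Gessel. Colomo and
Pronko \cite{CP-04} then converted his solution into \eqref{theor2} by
means of contiguous relations, a singular limit of a cubic transformation
of ${}_2F_1$, and the reduction of a triple sum. The second proof
\cite{CP-05,CP-06} starts from the determinant formula of \cite{BPZ-02}
for a boundary correlator. It relates this formula to continuous dual Hahn
polynomials, and solves the recurrences that come from their difference
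equation.

We keep Stroganov's equation, but treat it differently. The main
observation is that, for the polynomial appearing in the Theorem, the
equation just says that the residues of a certain rational function add up
to zero. This one fact replaces both the Fourier solution and its
hypergeometric conversion, and it covers both parities of $n$. In
Section~2 we derive the functional equation directly, so that no result
has to be taken from the literature. In Section~3 we solve it. In
Section~4 we obtain \eqref{theor2} from the binomial theorem, and recover
\eqref{An3} as well.

\section{Preliminaries}

We work with the homogeneous generating function
\begin{equation}\label{defZ}
Z_n(x,y)=\sum_{r=1}^{n}A(n,r;3)\,x^{r-1}y^{n-r},\qquad Z_n(1,1)=A(n;3).
\end{equation}
Reversing the order of the columns of an ASM shows that
$Z_n(x,y)=Z_n(y,x)$. Throughout the paper
\begin{equation}
z:=-x-y,
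\end{equation}
and a `form' is a homogeneous polynomial. In these variables Stroganov's
equation \cite{S-02,S-03} states that $Y=Z_n$ satisfies
\begin{equation}\label{cyc}
z^n(x-y)^{n-1}\,Y(x,y)+x^n(y-z)^{n-1}\,Y(y,z)+y^n(z-x)^{n-1}\,Y(z,x)=0.
\end{equation}

The rest of this Section proves \eqref{cyc}. The tools are standard:
Baxter's commutation argument \cite{B-82} and Korepin's corner recursion
\cite{K-82}, applied to ASMs as in \cite{Ku-96}. Razumov and Stroganov
\cite{RS-08} showed, by induction on $n$, that these tools give the
functional equation without the determinant. In the variant below two
corners are compared with each other, and no induction is needed.

Call a zero entry of an ASM \emph{of type $\wa$} if the sum of the entries
to its left equals the sum of the entries above it, and \emph{of type
$\wb$} otherwise. Put
\begin{equation}
\wa(\theta)=2\sin(\theta+\pi/3),\qquad
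\wb(\theta)=2\sin(\theta-\pi/3),\qquad \wc=\sqrt3 .
\end{equation}
Attach real parameters $u_1=u$, $u_2=\dots=u_n=\pi/2$ to the rows and
$v_1,\dots,v_n$ to the columns. Give a zero in position $(i,j)$ the weight
$\wa(u_i-v_j)$ or $\wb(u_i-v_j)$, according to its type, and give every
nonzero entry the weight $\wc$. Let $W(u)$ be the sum, over all
$n\times n$ ASMs, of the product of the weights of the entries.

In the first row the zeros before the $1$ are of type $\wa$, and those
after it are of type $\wb$. Also $\wa(\pi/2)=\wb(\pi/2)=1$, and an ASM with
$k$ entries $-1$ has $n+2k$ nonzero entries. Therefore
\begin{equation}\label{WZ}
W(u)=3^{n/2}\,Z_n\bigl(\wa(u),\wb(u)\bigr)
\qquad\text{if}\quad v_1=\dots=v_n=0.
\end{equation}

We first check that \emph{$W$ is symmetric in $v_1,\dots,v_n$}. Fix the
entries outside the columns $j$ and $j+1$. This fixes their weights, and
also, in each row, the partial sums $h$ and $h'$ just before and just after
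the two columns. The sum over the fillings of the two columns is then the
$(00,11)$ entry of a product of $n$ matrices $T_{hh'}$, one for each row.
These matrices are indexed by the pairs $00,10,01,11$ of partial column
sums before and after the row. Writing $\wa,\wb$ and $\wa',\wb'$ for the
weights of that row in the columns $j$ and $j+1$, we have
\begin{equation}
T_{00}=\begin{pmatrix}
\wa\wa'&0&0&0\\ 0&\wb\wa'&0&0\\ 0&\wc^2&\wa\wb'&0\\ 0&0&0&\wb\wb'
\end{pmatrix},\qquad
T_{01}=\wc\begin{pmatrix}
0&\wb'&\wa&0\\ 0&0&0&\wb\\ 0&0&0&\wa'\\ 0&0&0&0
\end{pmatrix}.
\end{equation}
Reversing the order of the four indices turns these into $T_{11}$ and
$T_{10}$, and preserves the matrix
\begin{equation}
R=\begin{pmatrix}
\lambda&0&0&0\\ 0&\wc&\nu&0\\ 0&\nu&\wc&0\\ 0&0&0&\lambda
\end{pmatrix},\qquad
\begin{aligned}
\lambda&=2\sin(v_{j+1}-v_j+2\pi/3),\\
\nu&=2\sin(v_{j+1}-v_j).
\end{aligned}
\end{equation}
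The addition formula for the sine gives
\begin{equation}
\wb\wa'-\wa\wb'=\wc\nu,\qquad
\wc\wb'+\nu\wa=\lambda\wb,\qquad
\wc\wa+\nu\wb'=\lambda\wa'.
\end{equation}
These three relations amount to the Yang--Baxter equation
$T_{hh'}R=R\,\widetilde T_{hh'}$, where the tilde exchanges $v_j$ and
$v_{j+1}$. Move $R$ through the whole product, take the $(00,11)$ entry,
and cancel $\lambda$, which is generically nonzero. The symmetry follows.

Next let $u=v_j+\pi/3$, and use the symmetry to move $v_j$ to the last
column. A zero in the upper right corner would have weight $\wb(\pi/3)=0$.
So only matrices with a $1$ in this corner contribute, and in them the rest
of the first row and of the last column consists of zeros of type $\wa$.
Similarly, for $u=v_j-\pi/3$ move $v_j$ to the first column. Since
$\wa(-\pi/3)=0$, the upper left corner must contain a $1$, and the rest of
its row and column consists of zeros of type $\wb$. In both cases what
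remains is an arbitrary ASM of size $n-1$, with row parameters $\pi/2$ and
column parameters $v_k$, $k\ne j$. If $W_j$ denotes the total weight of
these smaller matrices, then
\begin{equation}\label{corner}
W(v_j\pm\pi/3)=\wc\,W_j\,\bigl[2\cos(v_j\mp\pi/3)\bigr]^{n-1}
\prod_{k\ne j}2\sin(v_j-v_k\pm2\pi/3).
\end{equation}

Now consider
\begin{equation}
F(u)=W(u)\,(\cos u)^{n-1}\prod_{k=1}^{n}\sin(u-v_k),
\end{equation}
which is a form of degree $3n-2$ in $\cos u$ and $\sin u$. The product
$\sin(\theta\pm\pi/3)\sin(\theta\pm2\pi/3)$ is the same for the upper and
the lower signs, so \eqref{corner} gives $F(v_j+\pi/3)=-F(v_j-\pi/3)$, the
minus sign coming from the factor $\sin(u-v_j)$. Moreover $F(v_j+\pi)=0$.
Hence
\begin{equation}
S(u)=F(u-\pi/3)+F(u+\pi/3)+F(u+\pi)
\end{equation}
vanishes at every $v_j$. As $S$ has period $2\pi/3$, for generic
$v_1,\dots,v_n$ it has $3n$ zeros that are distinct modulo $\pi$. This
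exceeds its degree, so $S=0$; by continuity the same holds for all
$v_1,\dots,v_n$.

Finally, set $v_1=\dots=v_n=0$, $x=\wa(u)$ and $y=\wb(u)$. Then
$z=-2\sin u$ and $x-y=2\sqrt3\cos u$, so by \eqref{WZ} the function $F(u)$
is a nonzero constant times $z^n(x-y)^{n-1}Z_n(x,y)$. The shift
$u\to u+2\pi/3$ sends $(x,y,z)$ to $(z,x,y)$. Thus $S=0$ is equation
\eqref{cyc} on the ellipse traced by $(x,y)$, and by homogeneity
\eqref{cyc} holds identically.

\section{The generating function}

We first show that \emph{a symmetric form $Y$ of degree $n-1$ satisfying
\eqref{cyc} is determined by the value $Y(1,1)$}. We use the Wronskian
argument familiar from the Mason--Stothers theorem \cite{St-81,M-84}.

By linearity it is enough to rule out a solution $Y\ne0$ with $Y(1,1)=0$.
Such a $Y$ is divisible by $x-y$, and hence, being symmetric, by $(x-y)^2$.
The three terms $f_1,f_2,f_3$ of \eqref{cyc} are then nonzero forms of
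degree $3n-2$ in $x$ and $y$, divisible respectively by
\begin{equation}\label{div}
z^n(x-y)^{n+1},\qquad x^n(y-z)^{n+1},\qquad y^n(z-x)^{n+1}.
\end{equation}
No two of the six linear forms here are proportional. Since
$f_1+f_2+f_3=0$, the form
\begin{equation}
J=\partial_xf_1\,\partial_yf_2-\partial_yf_1\,\partial_xf_2
\end{equation}
is unchanged when $(f_1,f_2)$ is replaced by $(f_2,f_3)$ or by $(f_3,f_1)$.
A derivative lowers the multiplicity of a linear factor by at most one, so
$J$ is divisible by
\begin{equation}
(xyz)^{n-1}\Delta^n,\qquad\text{where}\quad \Delta:=(x-y)(x-z)(y-z).
\end{equation}
This divisor has degree $6n-3$, whereas $J$ has degree $6n-6$. Hence $J=0$.
By Euler's identity for forms,
$(3n-2)(f_2\,\partial_xf_1-f_1\,\partial_xf_2)=yJ=0$, so the ratio
$f_1/f_2$, which is homogeneous of degree zero, is constant. But then $f_1$
is divisible by the product of the first two forms in \eqref{div}, of
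degree $4n+2>3n-2$. This contradiction proves the claim.

It remains to exhibit a solution. Fix $m\ge0$, put
\begin{equation}
\begin{gathered}
p=x(x+2y)=z^2-y^2,\qquad q=y(2x+y)=z^2-x^2,
\\
\kappa=(2x+y)(x+2y)=(x-z)(y-z),
\end{gathered}
\end{equation}
and define $g_k=g_k(x,y)$ by
\begin{equation}\label{G}
G(s)=\frac{1-3xys}{\bigl[(1-ps)(1-qs)\bigr]^{m+2}}
=\sum_{k\ge0}g_k\,s^k .
\end{equation}
Each $g_k$ is a symmetric form of degree $2k$. Since $pq=xy\kappa$ and
$2(p+q)=3xy+\kappa$, the cubic $P(s)=s(1-ps)(1-qs)$ has derivative
$P'(s)=(1-3xys)(1-\kappa s)$. Consequently
$(1-\kappa s)\,G(s)/s^{m+2}=P'/P^{m+2}$ is the derivative of a rational
function. Its residue at $s=0$ therefore vanishes, that is,
\begin{equation}\label{step}
g_{m+1}=\kappa\,g_m .
\end{equation}

We come to the main step. Let $xyz\Delta\ne0$, so that $x^2$, $y^2$ and
$z^2$ are distinct, and consider the rational function
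\begin{equation}\label{rho}
\rho(w)=\frac{6w-x^2-y^2-z^2}{\bigl[(w-x^2)(w-y^2)(w-z^2)\bigr]^{m+2}} .
\end{equation}
The substitution $w=z^2-pqs$ turns the numerator into $2\kappa(1-3xys)$ and
the bracket in the denominator into $-(pq)^2P(s)$. Using
$pq\,z(x-y)=xyz\Delta$, we find
\begin{equation}\label{res}
\Res_{w=z^2}\rho(w)=\frac{2(-1)^{m+1}g_{m+1}}{xy\,(pq)^{2m+2}}
=\frac{2(-1)^{m+1}}{(xyz)^{2m+3}\Delta^{2m+2}}\cdot
z^{2m+3}(x-y)^{2m+2}\,g_{m+1}(x,y).
\end{equation}
Both $\rho$ and the last fraction are invariant under cyclic permutations
of $x,y,z$, so these permutations give the residues at $x^2$ and $y^2$. The
three residues add up to zero, because $\rho(w)=O(w^{-2})$ at infinity.
This is precisely equation \eqref{cyc} for $n=2m+3$ and $Y=g_{m+1}$.

The even case follows at once. By \eqref{step} and $(x-y)\kappa=\Delta$,
\begin{equation}
z^{2m+3}(x-y)^{2m+2}\,g_{m+1}
=-\Delta\cdot z^{2m+2}(x-y)^{2m+1}\,(x+y)\,g_m .
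\end{equation}
Cancelling the cyclically invariant factor $-\Delta$, we obtain
\eqref{cyc} for $n=2m+2$ and $Y=(x+y)\,g_m$.

To normalize these solutions, note that $G(s)=(1-3s)^{-2m-3}$ at $x=y=1$,
whence
\begin{equation}\label{norm}
g_m(1,1)=3^m\binom{3m+2}{m}.
\end{equation}
The uniqueness proved above now yields
\begin{equation}\label{Zfinal}
\begin{split}
\frac{Z_{2m+2}(x,y)}{A(2m+2;3)}&=\frac{x+y}{2}\;\frac{g_m(x,y)}{g_m(1,1)},
\\
\frac{Z_{2m+3}(x,y)}{A(2m+3;3)}&=\frac{2x^2+5xy+2y^2}{9}\;
\frac{g_m(x,y)}{g_m(1,1)}.
\end{split}
\end{equation}

\section{The numbers $A(n,r;3)$}

Set $x=t$ and $y=1$, and let $b(m,\alpha)$ denote the coefficient of
$t^\alpha$ in $g_m(t,1)/g_m(1,1)$. Since $g_m$ is a symmetric form of
degree $2m$, these numbers vanish unless $0\le\alpha\le2m$, and they
satisfy $b(m,\alpha)=b(m,2m-\alpha)$. The coefficient of $t^{r-1}$ in
\eqref{Zfinal} gives \eqref{theor1}. Only the explicit expression
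\eqref{theor2} is left to check.

Write $g_m$ as the residue of $G(s)\,s^{-m-1}\,\mathrm{d}s$ at $s=0$, and
substitute $s=\sigma/(1+2t\sigma)$. The factors $1-3ts$, $1-ps$ and $1-qs$
become $1-t\sigma$, $1-t^2\sigma$ and $1-\sigma$, each divided by
$1+2t\sigma$, while $\mathrm{d}s=\mathrm{d}\sigma/(1+2t\sigma)^2$. Hence
\begin{equation}\label{coef}
g_m(t,1)=[\sigma^m]\;
\frac{(1-t\sigma)(1+2t\sigma)^{3m+2}}{(1-\sigma)^{m+2}\,(1-t^2\sigma)^{m+2}},
\end{equation}
where $[\sigma^m]$ extracts the coefficient of $\sigma^m$. In the numerator
the coefficient of $(2t\sigma)^j$ is
\begin{equation}
\binom{3m+2}{j}-\frac12\binom{3m+2}{j-1}
=\frac{2m+2-j}{2m+2}\binom{3m+3}{j}.
\end{equation}
Expanding the other two factors by the binomial theorem, we get
\begin{equation}
g_m(t,1)=\sum_{\substack{j,k,\ell\ge0\\ j+k+\ell=m}}
\frac{2m+2-j}{2m+2}\binom{3m+3}{j}\binom{m+k+1}{m+1}\binom{m+\ell+1}{m+1}
2^j\,t^{j+2\ell}.
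\end{equation}
The terms containing $t^\alpha$ have $j=\alpha-2\ell$ and
$k=m+\ell-\alpha$, with
$\max(0,\alpha-m)\le\ell\le\lfloor\alpha/2\rfloor$. Dividing their sum by
\eqref{norm} gives \eqref{theor2} term by term. The Theorem is proved.
\qed

\medskip

The values of $A(n;3)$ were not used above, and they follow in the usual
way \cite{S-03,CP-04}. Deleting the first row and column shows that
$A(n,1;3)=A(n-1;3)$. Since $g_m(0,1)=\binom{2m+1}{m}$, the case $r=1$ of
\eqref{theor1} reads
\begin{equation}
\frac{A(2m+2;3)}{A(2m+1;3)}
=\frac49\,\frac{A(2m+3;3)}{A(2m+2;3)}
=\frac{2}{b(m,0)}
=3^m\frac{(3m+2)!\,m!}{[(2m+1)!]^2}.
\end{equation}
Together with $A(1;3)=1$, this gives \eqref{An3} by induction. For example,
for $m=1$ we have $g_1=3(x^2+3xy+y^2)$, and the numbers $A(n,r;3)$ are
$9,36,36,9$ for $n=4$ and $90,495,855,495,90$ for $n=5$.

We end with a remark on the origin of \eqref{G}. This function was found by
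reading the computation of the present Section backwards, starting from the
formula of Colomo and Pronko. The two terms of its numerator produce the
two ${}_2F_1$ polynomials through which the generating function is
expressed in \cite{CP-04}. Keeping them together brings out the symmetric
function \eqref{rho}, and this is why no transformation theory is needed.

\end{document}
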